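\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A planted counterexample to the Bollob\'as--Riordan conjectures]
{A planted counterexample to the Bollob\'as--Riordan conjectures \\ on sparse graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sawhney, Tidor, and Zhao disproved the Bollob\'as--Riordan conjectures by constructing sparse graphs whose normalized subgraph densities converge to values that no kernel attains.
We give a self-contained proof of their theorem in which a union bound replaces the expansion of the chromatic polynomial, and a variance computation replaces the characterization of quasirandom kernels.
\end{abstract}

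\maketitle

Dense graphs are governed to a remarkable extent by their subgraph densities.
In the theory of quasirandomness, which goes back to Thomason~\cite{Tho87} and Chung, Graham, and Wilson~\cite{CGW89}, a graph with the edge and $4$-cycle densities of a random graph has all of its other subgraph densities as well.
In the theory of graph limits~\cite{Lov12}, the limiting densities of any convergent sequence are those of a single function of two variables.
Bollob\'as and Riordan~\cite{BR09} asked whether these two facts survive when the edge density tends to zero.

For a graph $F$, let $|F|$, $e_F$, and $\triangle_F$ denote its numbers of vertices, edges, and triangles.
Let $t(F,G)$ be the probability that a uniformly random map $V(F) \to V(G)$ is a homomorphism.
The \emph{edge density} of $G$ is $t(K_2,G) = 2e_G/|G|^2$, and the \emph{normalized $F$-density} at scale $p > 0$ is
\[
t_p(F,G) = p^{-e_F}\, t(F,G).
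\]
By a \emph{kernel} we mean a measurable function $W \colon [0,1]^2 \to [0,\infty)$, possibly unbounded, with $W(x,y) = W(y,x)$.
Its densities are
\[
t(F,W) = \int_{[0,1]^{V(F)}} \prod_{uv \in E(F)} W(x_u,x_v) \, dx.
\]

Suppose that the graphs $G_n$ have edge densities $p_n = |G_n|^{-o(1)}$, and that $t_{p_n}(F,G_n)$ has a finite limit $c_F$ for each $F$.
Among the predictions of Bollob\'as and Riordan were the following.
\begin{itemize}
\item \cite[Conjectures~3.3 and~3.4]{BR09} The numbers $c_F$ are the densities of a kernel, which can be taken to be bounded when $\sup_F c_F^{1/e_F} < \infty$.
\item \cite[Conjectures~3.9 and~3.21]{BR09} The condition $c_{C_4} = 1$ forces $c_F = 1$ for every $F$, and in particular for $F = K_3$.
\end{itemize}
Sah, Sawhney, Tidor, and Zhao~\cite{SSTZ21} refuted all four conjectures with the theorem below.

Their proof, which is already short and is the only earlier one that we know of, takes tensor powers of $K_n$ and quotes two facts.
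The first is the formula for the three leading coefficients of the chromatic polynomial.
Triangles enter only in the third coefficient, and they emerge after two orders of terms cancel against the normalization.
The second is that a kernel with $t(K_2,W) = t(C_4,W) = 1$ is constant almost everywhere, even if it is not assumed to be bounded.

The proof given here uses neither fact and quotes no other result.
We keep the tensor power from~\cite{SSTZ21}, but apply it to a graph for which there is nothing to cancel.
Picture a random graph of density $1/2$ in which the subgraph on a $1/n$ fraction of the vertices has been replaced by a balanced complete bipartite graph.
If at most three vertices of $F$ land in the planted part, then the replacement makes no difference unless they form a triangle, in which case it rules out a homomorphism.
A given triangle lands there with probability $n^{-3}$, so it survives $n^3$ independent trials with probability about $1/e$.
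This is the source of the limit $e^{-\triangle_F}$.

Planting a small clique or complete bipartite graph to change subgraph counts is a familiar device; see the examples in~\cite[Section~3]{BR09}.
In place of the random graph we use an explicit one, adapted from the valuation function graphs that Hubi\v{c}ka, Kone\v{c}n\'y, and Ne\v{s}et\v{r}il~\cite[Section~3]{HKN22}, following Hodkinson and Otto~\cite{HO03}, built to extend partial automorphisms.
The variance of the codegrees, used at the end of the proof, is a standard quantity in the study of quasirandomness~\cite{CGW89}.

\begin{theorem}[Sah--Sawhney--Tidor--Zhao~\cite{SSTZ21}]
There are graphs $G_n$ with $|G_n| \to \infty$ whose edge densities $p_n$ satisfy $p_n = |G_n|^{-o(1)}$ and
\[
\lim_{n \to \infty} t_{p_n}(F,G_n) = e^{-\triangle_F} \qquad \text{for every graph } F.
\]
Furthermore, no kernel $W$ has $t(F,W) = e^{-\triangle_F}$ for every graph $F$.
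\end{theorem}

\begin{proof}
Let $H$ be the graph whose vertices are the pairs $(a,f)$ of a \emph{label} $a \in [n^4]$ and a function $f \colon [n^4] \to \{0,1\}$ that is constant on $[n^3]$, with
\[
(a,f) \sim (b,g) \quad \text{if and only if} \quad f(b) \ne g(a).
\]
This relation is symmetric and has no loops.
For two independent uniformly random vertices, $f(b)$ and $g(a)$ are independent fair bits, so $H$ has edge density exactly $1/2$.

Send each vertex $v$ of $F$ to an independent uniformly random vertex $(a_v,f_v)$ of $H$.
The set $A = \{v : a_v \le n^3\}$ contains each vertex independently with probability $1/n$.
By the union bound, with probability $1 - O_F(n^{-4})$ the labels $a_v$ are distinct and $|A| \le 3$.
Condition on any such choice of labels.

Each edge $uv$ of $F$ imposes the constraint $f_u(a_v) \ne f_v(a_u)$.
If one of its ends, say $v$, lies outside $A$, then the fair bit $f_u(a_v)$ occurs only in this constraint and is independent of all the other bits, so the edge contributes a factor of $1/2$.
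The remaining constraints say that $v \mapsto f_v(1)$ is a proper $2$-coloring of $F[A]$.
This is impossible if $F[A]$ is a triangle.
Otherwise $F[A]$ is a forest, and each of its edges also contributes a factor of $1/2$.
The conditional probability of a homomorphism is therefore $2^{-e_F}(1 - \triangle_{F[A]})$.
Now average over the labels.
Since $\mathbb{E}\,\triangle_{F[A]} = \triangle_F n^{-3}$, and the excluded choices affect the average by $O_F(n^{-4})$, we obtain
\[
2^{e_F}\, t(F,H) = 1 - \triangle_F n^{-3} + O_F(n^{-4}).
\]

Let $G_n$ be the graph on $V(H)^{n^3}$ in which two tuples are adjacent when they are adjacent in every coordinate.
The coordinates of a random map into $G_n$ are independent, so $t(F,G_n) = t(F,H)^{n^3}$.
In particular $p_n = 2^{-n^3}$, which is $|G_n|^{-o(1)}$ because $|G_n| = |H|^{n^3}$ and $|H| \to \infty$.
Moreover,
\[
t_{p_n}(F,G_n) = \bigl(1 - \triangle_F n^{-3} + O_F(n^{-4})\bigr)^{n^3} \to e^{-\triangle_F}.
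\]

For the last assertion, suppose that $W$ is such a kernel, and put $D(x,y) = \int_0^1 W(x,z)W(z,y)\,dz$.
By Tonelli's theorem, $\int D = t(K_{1,2},W) = 1$ and $\int D^2 = t(C_4,W) = 1$.
Thus $D$ has mean $1$ and variance $0$, so $D = 1$ almost everywhere.
This gives the contradiction
\[
e^{-1} = t(K_3,W) = \int WD = \int W = t(K_2,W) = 1. \qedhere
\]
\end{proof}

\begin{remark}
The price of the simpler count is a base graph that is larger and less familiar than $K_n$.
The theorem asks only that $p_n = |G_n|^{-o(1)}$, so the extra size is harmless.
The other conjectures of~\cite{BR09} refuted in~\cite{SSTZ21} also fail for our sequence.
Indeed, the one further property needed there, convergence to the constant kernel in the normalized cut norm, follows from the limiting densities alone by~\cite[Lemma~2]{SSTZ21}.
\end{remark}

We end by noting that planting can create a surplus of triangles just as easily.
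Join $(a,f)$ to $(b,g)$ instead when $a \ne b$ and $f(b) = g(a)$.
A triangle inside $A$ now satisfies its three constraints with probability $1/4$, so the conditional probability above becomes $2^{-e_F}(1 + \triangle_{F[A]})$.
The tensor power has edge density $2^{-n^3}(1-n^{-4})^{n^3} = (1+o(1))2^{-n^3}$, and hence its normalized $F$-densities tend to $e^{\triangle_F}$.

\end{document}
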